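\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\bbb}{\mathtt{b}}
\newcommand{\ccc}{\mathtt{c}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
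\newcommand{\fii}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\ldimh}{\underline{dim}_H}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\ldimm}{\underline{dim}_M}
\DeclareMathOperator{\diml}{dim_L}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tv}{tv}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Projections of self-affine sets: a short proof]{A short proof of the projection theorem for self-affine sets and measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  B\'ar\'any, K\"aenm\"aki, and Kolossv\'ary showed that all projections onto lines of certain self-affine sets and measures in $\R^d$ have the expected dimension. We give a short proof that uses only Shannon entropy and standard facts on random matrix products. It needs no inverse theorem for entropy and no earlier dimension formula for self-affine measures. It also weakens the hypotheses: the linear parts only have to be proximal and strongly irreducible on $\R^d$, with no condition on their exterior powers.
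\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec:intro}

This note concerns two theorems of B\'ar\'any, K\"aenm\"aki, and Kolossv\'ary \cite{BKK}. One finds the dimension of every projection of a self-affine measure onto a line. The other does the same for self-affine sets with arbitrary overlaps.

Let $d,N \ge 2$, and let $\Phi = (\fii_1,\ldots,\fii_N)$ consist of maps $\fii_i(x) = A_ix+t_i$ on $\R^d$ with $A_i \in \GL(d,\R)$ and $\|A_i\|<1$. Its \emph{self-affine set} is the non-empty compact set $X$ with $X = \bigcup_i \fii_i(X)$. As in \cite{BKK}, we always assume that $X$ has more than one point. The tuple $\A = (A_1,\ldots,A_N)$ is \emph{strongly irreducible} if no finite union of proper non-zero subspaces is mapped onto itself by every $A_i$. It is \emph{proximal} if some rank-one matrix is a limit of scalar multiples of products of the $A_i$. The remaining terms are recalled in \S\ref{sec:preli}.

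\subsection{Projections onto lines}

By the Marstrand--Mattila theorem, the orthogonal projection $\proj_V$ of a Borel set $X$ onto almost any line $V \in \RP^{d-1}$ has dimension $\min\{1,\dimh(X)\}$. Falconer and Kempton \cite{FK} and B\'ar\'any, Hochman, and Rapaport \cite{BHR} studied when this holds in every direction for planar self-affine sets and measures. In $\R^d$, Rapaport \cite[Theorem~1.12]{Rap24} computed the entropy dimension of every projection of a self-affine measure onto a line or a plane. More recently, Li, Pan, and Zhang \cite{LPZ} treated Furstenberg-typical projections of any rank.

Our first theorem is about measures.

\begin{theorem} \label{thm:measure}
  Suppose that $\Phi$ satisfies the exponential separation condition and that $\A$ is proximal and strongly irreducible. If $\mu$ is the self-affine measure of a fully supported Bernoulli measure $\nu$, then $(\proj_V)_*\mu$ is exact-dimensional and
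  \begin{equation*}
    \dim((\proj_V)_*\mu) = \min\{1,\diml(\nu)\}
  \end{equation*}
  for all $V \in \RP^{d-1}$.
\end{theorem}

This contains \cite[Theorem~1.1]{BKK}, where proximality and strong irreducibility are assumed in each exterior power $\wedge^k\R^d$, $1 \le k < d$. We use the separation condition of \cite{BKK}, which concerns infinitely many word lengths and is thus weaker than the one in \cite{Rap24}. The second theorem requires no separation.

\begin{theorem} \label{thm:set}
  If $\A$ is proximal and strongly irreducible, then
  \begin{equation} \label{eq:set}
    \dimh(\proj_V(X)) = \min\{1,\dimh(X)\} = \min\{1,\udimm(X)\}
  \end{equation}
  for all $V \in \RP^{d-1}$.
\end{theorem}

This contains \cite[Theorem~1.2]{BKK}, which assumes strong irreducibility in each exterior power together with strong pinching, a strengthening of proximality. The planar refinement \cite[Theorem~1.4]{BKK} follows, as it does there, by adding a theorem of Farkas on self-similar sets.

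\begin{theorem} \label{thm:plane}
  If $d=2$ and $\A$ is strongly irreducible, then \eqref{eq:set} holds for all $V \in \RP^1$.
\end{theorem}

\subsection{Minkowski dimension}

Since $\dimh(X) \le \ldimm(X) \le \udimm(X)$, the second equality in \eqref{eq:set} gives the corollary of \cite{BKK} under our weaker hypotheses.

\begin{corollary}
  If $\A$ is proximal and strongly irreducible and $\udimm(X) \le 1$, then $X$ has a Minkowski dimension, and it equals $\dimh(X)$.
\end{corollary}

\subsection{Method and its sources}

The proof in \cite{BKK} starts from Rapaport's theorem, which rests on Hochman's inverse theorem for entropy. It reaches Hausdorff dimension through a suspension flow, an ergodic decomposition, and the local entropy averages of \cite{HS}. It then reaches sets through dominated subsystems and the Zariski topology. We use none of these tools, and no result of \cite{BKK}. Apart from textbook facts on entropy and dimension, Theorems \ref{thm:measure} and \ref{thm:set} depend only on the three facts on matrix products stated in \S\ref{sec:matrices}. The proof has three parts.

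First, a moment estimate shows that a lower bound for the entropy dimension in all directions is also one for the Hausdorff dimension. This adapts the submultiplicativity argument of Peres and Solomyak \cite{PS}, in the form used by Shmerkin and Solomyak \cite[Theorem~5.1]{SS} for self-similar measures. We let the scale depend on the direction and use compactness. A reader who grants Rapaport's theorem obtains the measure theorem in Rapaport's setting from this part alone.

Second, we prove the entropy bound directly. The framework is that of Hochman \cite{Hoc} and of \cite{BHR,Rap24}: a dimension drop leaves surplus entropy in the projected cylinder maps. We turn the surplus into pairs of words at a prescribed distance. Pinsker's inequality then shows that the projected measure is almost invariant under a translation of that size, which forces almost full entropy. The link between small entropy growth and almost invariance is familiar from random walks on groups \cite{KV}. Two-point perturbations appear in Varj\'u's work \cite{Var}, and they drive OpenAI's solution of the exact overlaps conjecture \cite{OAI}; see also \cite{KK,Rap26}.

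Third, we pass to a strongly separated subsystem. As in \cite{BKK}, its words come from a packing of $X$; earlier constructions of subsystems that retain the algebraic properties of the linear parts are in \cite{Far,MS}. We keep these properties by writing down $N+2$ words that generate the original group, and we replace domination by a random suffix.

\subsection{Outline of paper}

Notation and background are in \S\ref{sec:preli}. Theorem~\ref{thm:measure} is proved in \S\ref{sec:measures}. The subsystem is built in \S\ref{sec:subsystems}, and Theorems \ref{thm:set} and \ref{thm:plane} are deduced in \S\ref{sec:sets}.

\section{Preliminaries} \label{sec:preli}

Logarithms are to base $2$ and balls are closed. After conjugating $\Phi$ by a homothety, we assume that $0 \in X$ and $\diam(X)=1$. We write $\kappa = \min_i \|A_i^{-1}\|^{-1}$ and $\lambda = \max_i\|A_i\|$, so that $0<\kappa\le\lambda<1$.

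\subsection{Self-affine sets and measures}

Let $\II = \{1,\ldots,N\}$, and let $\II^*$ be the set of finite words. For $\iii = i_1\cdots i_n$, put $\fii_\iii = \fii_{i_1}\circ\cdots\circ\fii_{i_n}$ and $A_\iii = A_{i_1}\cdots A_{i_n}$. The \emph{exponential separation condition} asks for a constant $c>0$ and infinitely many $n$ such that $\|\fii_\iii-\fii_\jjj\| \ge c^n$ whenever $\iii,\jjj \in \II^n$ are distinct. The choice of norm on affine maps does not matter.

Let $\nu$ be the Bernoulli measure on $\II^\N$ with weights $p_i>0$, and put $p_\iii = p_{i_1}\cdots p_{i_n}$ and $h = -\sum_i p_i\log p_i$. Let $\omega$ have law $\nu$, and write $\omega|_n$ for its prefix of length $n$. The \emph{self-affine measure} $\mu$ is the law of $\xi = \lim_n \fii_{\omega|_n}(0)$.

For $v \in \R^d$ and $\iii \in \II^*$, let $\mu_v$ be the law of $\la v,\xi\ra$ and let $\mu_{v,\iii}$ be the law of $\la v,\fii_\iii(\xi)\ra$. If $e$ is a unit vector in $V$, then $\mu_e$ is an isometric copy of $(\proj_V)_*\mu$. The measure $\mu_{v,\iii}$ is a translate of $\mu_{A_\iii^\top v}$, so its support has diameter at most $|A_\iii^\top v|$. Moreover,
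\begin{equation} \label{eq:decomposition}
  \mu_v = \sum_{\iii\in\QQ} p_\iii\mu_{v,\iii}
\end{equation}
for every finite $\QQ \subset \II^*$ whose cylinders partition $\II^\N$.

We write $\ldimh(\theta) \ge t$ if every Borel set of positive $\theta$-measure has Hausdorff dimension at least $t$. This is equivalent to the lower local dimension of $\theta$ being at least $t$ almost everywhere; see \cite[\S 10.1]{Fal97}. A measure is \emph{exact-dimensional} if its local dimension exists and is constant almost everywhere.

\subsection{Products of matrices} \label{sec:matrices}

By the Furstenberg--Kesten theorem \cite{FuK}, $-\frac1n\log\|A_{\omega|_n}\|$ converges almost surely and in $L^1$ to a constant $\chi>0$. The \emph{Lyapunov dimension} $\diml(\nu)$ is the zero of a strictly decreasing function of $s$ that equals $h-s\chi$ on $[0,1]$. We only need the resulting identity
\begin{equation*}
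  \min\{1,\diml(\nu)\} = \min\{1,h/\chi\}.
\end{equation*}

Suppose now that $\A$ is proximal and strongly irreducible. Then some $A_\iii$ has a simple eigenvalue of modulus larger than all the others \cite[Lemma~4.1]{BQ}; conversely, such a matrix makes any tuple containing it proximal. We also use the finite-time form of Guivarc'h's regularity theorem for the Furstenberg measure.

\begin{theorem}[{\cite[Lemma~14.11]{BQ}}] \label{thm:regularity}
  If $\A$ is proximal and strongly irreducible and $\nu$ is a fully supported Bernoulli measure, then there are $C,\gamma>0$ such that
  \begin{equation*}
    \Prob\bigl(|\la y,A_{\omega|_n}x\ra| < 2^{-\ell}|A_{\omega|_n}x|\bigr) \le C2^{-\gamma\ell}
  \end{equation*}
  for all unit vectors $x,y \in \R^d$ and all integers $n \ge \ell \ge 0$.
\end{theorem}

The transposed tuple satisfies the same hypotheses, so the theorem also holds for $A_{\omega|_n}^\top$. Let $v$ be a unit vector, and apply the theorem with $y=v$, $\ell=\lfloor\sqrt n\rfloor$, and $x$ running through the standard basis. It gives $|A_{\omega|_n}^\top v| \ge 2^{-\ell}\|A_{\omega|_n}\|/\sqrt d$ with probability at least $1-dC2^{-\gamma\ell}$. Since always $\kappa^n \le |A_{\omega|_n}^\top v| \le \|A_{\omega|_n}\|$, we obtain
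\begin{equation} \label{eq:lln}
  \sup_{|v|=1} \E\bigl|\log|A_{\omega|_n}^\top v| + \chi n\bigr| = o(n).
\end{equation}

\subsection{Entropy}

As in \cite{Var}, where the device is credited to Z.~Wang, we average over translates of a grid. Let $U$ be uniform on $[0,1]$ and independent of everything else. For $j \ge 0$, let $\DD_j$ be the partition of $\R$ into half-open dyadic intervals of length $2^{-j}$, translated by $U$. For compactly supported probability measures $\theta,\theta'$ on $\R$, put
\begin{equation*}
  H_j(\theta) = -\E_U\sum_{I\in\DD_j}\theta(I)\log\theta(I)
  \qquad\text{and}\qquad
  \tv_j(\theta,\theta') = \tfrac12\,\E_U\sum_{I\in\DD_j}|\theta(I)-\theta'(I)|.
\end{equation*}
For $i \le j$, put $H_i^j(\theta) = H_j(\theta)-H_i(\theta)$. This is the average entropy of $\DD_j$ conditioned on $\DD_i$, so it is concave in $\theta$ and lies in $[0,j-i]$.

Write $\theta+a$ for the translate of $\theta$ by $a$. Thanks to the averaging, $H_j(\theta+a)=H_j(\theta)$ and $\tv_j(\theta+a,\theta'+a)=\tv_j(\theta,\theta')$. The partition $\DD_j$ separates two points $y,y'$ with probability at most $2^j|y-y'|$. Hence, if $Y$ and $Y'$ have laws $\theta$ and $\theta'$, then
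\begin{equation} \label{eq:coupling}
  \tv_j(\theta,\theta') \le 2^j\,\E|Y-Y'|.
\end{equation}

Dilating a measure by $t>0$ changes $H_j$ by at most $2+|\log t|$, as one sees by counting how many intervals of one grid meet an interval of the other. Also $H_{i+k}(\mu_v) = H_k(\mu_{2^iv})$, and $H_0(\mu_e)\le1$ if $|e|=1$. Therefore
\begin{equation} \label{eq:scaling}
  \bigl|H_i^{i+k}(\mu_v) - H_k(\mu_{v/|v|})\bigr| \le 5+2\bigl|i+\log|v|\bigr|
\end{equation}
for all $v \ne 0$ and $i,k \ge 0$.

\section{Projections of self-affine measures} \label{sec:measures}

The proof of Theorem~\ref{thm:measure} is organized around the number
\begin{equation*}
  \alpha = \inf_{|e|=1}\limsup_{j\to\infty}\frac{H_j(\mu_e)}{j}.
\end{equation*}
The first proposition shows that this weak lower bound improves itself. It needs neither irreducibility nor separation.

\begin{proposition} \label{prop:uniform}
  For every unit vector $e$ we have $\ldimh(\mu_e)\ge\alpha$. Moreover, there are positive numbers $\eps_k\to0$ such that
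  \begin{equation} \label{eq:window}
    H_i^{i+k}(\mu_v) \ge (\alpha-\eps_k)k
  \end{equation}
  for all $i \ge 0$, $k \ge 1$, and $v \in \R^d$ with $2^i|v|\ge1$.
\end{proposition}

The second proposition bounds $\alpha$ from below.

\begin{proposition} \label{prop:alpha}
  Under the hypotheses of Theorem~\ref{thm:measure}, $\alpha \ge \min\{1,h/\chi\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
  Let $|e|=1$. By the two propositions, the lower local dimension of $\mu_e$ is almost everywhere at least $\min\{1,h/\chi\}$. On the other hand,
  \begin{equation*}
    \mu_e\bigl(B(\la e,\xi\ra,\|A_{\omega|_n}\|)\bigr) \ge p_{\omega|_n}.
  \end{equation*}
  Almost surely $-\frac1n\log p_{\omega|_n}\to h$ and $-\frac1n\log\|A_{\omega|_n}\|\to\chi$, so the upper local dimension is almost everywhere at most $h/\chi$. It is also almost everywhere at most $1$, since $\mu_e$ is a measure on $\R$.
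\end{proof}

\subsection{From entropy to Hausdorff dimension}

Each direction has a scale at which the entropy is large. We turn this into a bound for a moment of order close to one, and such a bound can be iterated.

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
  We may assume that $\alpha>0$. Fix $0<t<\alpha$. Given a unit vector $e$, choose $j\ge1$ with $H_j(\mu_e) > t(j-\log\kappa)+\log9$, and put $\delta=2^{-j}$. Write $\DD_j(z)$ for the interval of $\DD_j$ containing $z$. The ball $B(z,4\delta)$ is covered by $\DD_j(z)$ and its eight nearest neighbours, so $\int \mu_e(B(z,4\delta))/\mu_e(\DD_j(z))\dd\mu_e(z)\le9$. By Jensen's inequality,
  \begin{equation*}
    \int\log\mu_e(B(z,4\delta))\dd\mu_e(z) \le \log9-H_j(\mu_e) < t\log(\kappa\delta).
  \end{equation*}
  Differentiating at $\rho=0$, we see that $\int\mu_e(B(z,4\delta))^\rho\dd\mu_e(z)\le(\kappa\delta)^{t\rho}$ for all small $\rho>0$. If $|e'-e|<\delta$ and $x,x'\in X$, then $|\la e',x-x'\ra|\le3\delta$ implies $|\la e,x-x'\ra|\le4\delta$. So the same bound holds for $e'$, with radius $3\delta$. By compactness of the sphere, there are $\rho,\delta_0>0$ such that every unit vector $e$ has a scale $\delta\in[\delta_0,\frac12]$ with
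  \begin{equation} \label{eq:one-scale}
    \int\mu_e(B(z,3\delta))^\rho\dd\mu_e(z)\le(\kappa\delta)^{t\rho}.
  \end{equation}

  Define $S(v)=\int\mu_v([y,y+1))^{1+\rho}\dd y$. We claim that
  \begin{equation} \label{eq:moment}
    |v|^{t\rho}S(v)\le\delta_0^{-t\rho}
  \end{equation}
  for all $v$. This is clear if $|v|\le1/\delta_0$, since $S\le1$. Otherwise, let $\delta$ be the scale of $v/|v|$ and put $R=\delta|v|\ge1$. Let $\QQ$ consist of the words $\iii$ that satisfy $|A_\iii^\top v|\le R$ and have no proper prefix with this property. Then $\kappa R\le|A_\iii^\top v|\le|v|/2$ for all $\iii\in\QQ$. Put
  \begin{equation*}
    g_\iii(y)=\mu_{v,\iii}([y,y+1)), \qquad
    m(y)=\sum_{\jjj\in\QQ\,:\,g_\jjj(y)>0}p_\jjj, \qquad
    b_\iii=\int\mu_v(B(z,3R))^\rho\dd\mu_{v,\iii}(z).
  \end{equation*}
  If $g_\iii(y)>0$ and $z\in\spt\mu_{v,\iii}$, then every $\mu_{v,\jjj}$ with $g_\jjj(y)>0$ is supported in $B(z,3R)$. Hence $m(y)^\rho\le b_\iii$ whenever $g_\iii(y)>0$. By \eqref{eq:decomposition} and H\"older's inequality,
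  \begin{equation*}
    \mu_v([y,y+1))^{1+\rho}
    \le m(y)^\rho\sum_{\iii\in\QQ}p_\iii g_\iii(y)^{1+\rho}
    \le\sum_{\iii\in\QQ}p_\iii b_\iii g_\iii(y)^{1+\rho}.
  \end{equation*}
  By \eqref{eq:decomposition} and \eqref{eq:one-scale}, $\sum_\iii p_\iii b_\iii\le(\kappa\delta)^{t\rho}$. Integrating over $y$ therefore gives
  \begin{equation*}
    |v|^{t\rho}S(v)\le(\kappa R)^{t\rho}\max_{\iii\in\QQ}S(A_\iii^\top v)
    \le\max_{\iii\in\QQ}|A_\iii^\top v|^{t\rho}S(A_\iii^\top v).
  \end{equation*}
  As $|A_\iii^\top v|\le|v|/2$, the claim follows by induction on $\lceil\log|v|\rceil$.

  For a unit vector $e$, the bound \eqref{eq:moment} says that
  \begin{equation} \label{eq:moment-grid}
    \E_U\int\mu_e(\DD_j(z))^\rho\dd\mu_e(z)=S(2^je)\le(\delta_02^j)^{-t\rho}.
  \end{equation}
  Let $0<t'<t$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $U$ and $\mu_e$-almost every $z$ we have $\mu_e(\DD_j(z))\le2^{-jt'}$ for all large $j$. The mass distribution principle gives $\ldimh(\mu_e)\ge t'$, and so $\ldimh(\mu_e)\ge\alpha$.

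  Jensen's inequality and \eqref{eq:moment-grid} also give $H_k(\mu_e)\ge tk+t\log\delta_0$ for all $k$ and all unit vectors $e$. Given $2^i|v|\ge1$, apply \eqref{eq:decomposition} to the minimal words with $2^i|A_\iii^\top v|\le1$. These satisfy $2^i|A_\iii^\top v|\ge\kappa$, so concavity and \eqref{eq:scaling} yield
  \begin{equation*}
    H_i^{i+k}(\mu_v)\ge tk+t\log\delta_0-5+2\log\kappa.
  \end{equation*}
  Since $t<\alpha$ is arbitrary, \eqref{eq:window} follows.
\end{proof}

\subsection{Separated directions and almost invariance}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:measure}. The span of $X-X$ is non-zero and invariant under every $A_i$, so it is $\R^d$. Fix affinely independent points $x_0,\ldots,x_d\in X$. We record the affine function $x\mapsto\la v,\fii_\iii(x)\ra$ by the vector
\begin{equation*}
  F_v(\iii)=\bigl(\la v,\fii_\iii(x_0)\ra,\ldots,\la v,\fii_\iii(x_d)\ra\bigr)\in\R^{d+1}.
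\end{equation*}
The first lemma finds directions in which these vectors are separated and the entropy is nearly minimal.

\begin{lemma} \label{lem:direction}
  There are an integer $B>\chi$ and unit vectors $v_n$, defined for infinitely many $n$, such that $\|F_{v_n}(\iii)-F_{v_n}(\jjj)\|_\infty\ge2^{-Bn}$ for all distinct $\iii,\jjj\in\II^n$, and
  \begin{equation*}
    H_{Bn}(\mu_{v_n})\le\alpha Bn+o(n).
  \end{equation*}
\end{lemma}

\begin{proof}
  By exponential separation, there are $b_0\in\N$ and infinitely many $n$ with the following property: for each pair of distinct $\iii,\jjj\in\II^n$, one of the vectors $z=\fii_\iii(x_q)-\fii_\jjj(x_q)$ has $|z|\ge2^{-b_0n}$. We consider only these $n$. Take $C$ and $\gamma$ from Theorem~\ref{thm:regularity} for the transposed tuple. Choose an integer $b>\chi$ with $2^{\gamma b}>N^2$, and put $B=b_0+b$.

  Given $\eps>0$, choose a unit vector $e$ with $H_j(\mu_e)\le(\alpha+\eps)j$ for all large $j$. Let $v$ be the random unit vector in the direction of $A_{\omega|_{bn}}^\top e$. Outside an event of probability $CN^{2n}2^{-\gamma bn}=o(1)$, the chosen vector $z$ of every pair satisfies $|\la v,z\ra|\ge2^{-bn}|z|$. This gives the required separation.

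  Put $i=\lceil\chi bn\rceil$. We use \eqref{eq:lln} and \eqref{eq:scaling}, then concavity, and then the choice of $e$ together with \eqref{eq:window}:
  \begin{align*}
    \E H_{Bn}(\mu_v)
    &\le\E H_i^{i+Bn}(\mu_{e,\omega|_{bn}})+o(n)
    \le H_{i+Bn}(\mu_e)-H_i(\mu_e)+o(n)\\
    &\le\alpha Bn+\eps(\chi b+B)n+o(n).
  \end{align*}
  Entropy is non-negative, so some outcome satisfies both the separation and this bound, with a new $o(n)$. Since $B$ does not depend on $\eps$, we finish by letting $\eps\to0$ along a sufficiently sparse sequence of $n$.
\end{proof}

The second lemma says that a measure that is almost invariant under a translation has almost full entropy at the scales just above it.

\begin{lemma} \label{lem:invariance}
  Let $\theta$ be a compactly supported probability measure on $\R$. If $K\in\N$, $0<\beta<1$, $1\le k\le j$, and $K^{-1}\le2^j|a|\le K$, then
  \begin{equation*}
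    \tfrac1kH_{j-k}^j(\theta)\ge\beta-2K^22^{-(1-\beta)k}-2^k\tv_j(\theta,\theta+a).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $E$ be the union of those $I\in\DD_j$ for which $\theta(I)>2^{-\beta k}\theta(J)$, where $J\in\DD_{j-k}$ contains $I$. Then $H_{j-k}^j(\theta)\ge\beta k(1-\E_U\theta(E))$, and each $J$ contains at most $2^{\beta k}$ of the intervals that form $E$. A progression $\{y+ia:0\le i<2^k\}$ meets at most $2K$ intervals $J$ and has at most $K$ points in each $I$. Hence
  \begin{equation*}
    2^{-k}\sum_{0\le i<2^k}(\theta+ia)(E)\le2K^22^{-(1-\beta)k}.
  \end{equation*}
  For each such $i$, the triangle inequality and translation invariance give
  \begin{equation*}
    \E_U\theta(E)-\E_U(\theta+ia)(E)\le\tv_j(\theta,\theta+ia)\le2^k\tv_j(\theta,\theta+a).
  \end{equation*}
  Averaging over $i$ bounds $\E_U\theta(E)$ and proves the lemma.
\end{proof}

\subsection{Proof of the entropy bound}

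We compare two random cylinders whose projections agree to a random precision $2^{-j}$. Minimality of the entropy makes their projected measures almost equal at that scale. But one is almost a translate of the other, and if $\alpha<h/\chi$, then the translation often has size comparable to $2^{-j}$.

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
  Suppose that $\alpha<\min\{1,h/\chi\}$. Throughout, $n$ tends to infinity along the sequence of Lemma~\ref{lem:direction}. Write $v=v_n$, $F=F_v$, $j_0=\lceil\chi n\rceil$, and $j_1=Bn$.

  Choose independently a uniform scale $j\in\{j_0+1,\ldots,j_1\}$ and words $\iii\in\II^n$ and $\kkk\in\II^{\lfloor\sqrt n\rfloor}$ with their Bernoulli probabilities. Then choose $\jjj\in\II^n$, independently of $\kkk$, from the Bernoulli distribution conditioned on $F(\jjj)$ lying in the same standard dyadic cube of side $2^{-j}$ as $F(\iii)$. The triples $(j,\iii,\kkk)$ and $(j,\jjj,\kkk)$ have the same law. Put
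  \begin{equation*}
    \theta=\mu_{v,\iii\kkk},\qquad
    \theta'=\mu_{v,\jjj\kkk},\qquad
    f(x)=\la v,\fii_\jjj(x)-\fii_\iii(x)\ra,\qquad
    a=f(\fii_\kkk(0)).
  \end{equation*}
  The affine function $f$ satisfies $\max_q|f(x_q)|=\|F(\iii)-F(\jjj)\|_\infty\le2^{-j}$. So there is a constant $L$, depending only on $X$ and the points $x_q$, such that both $\sup_X|f|$ and the Lipschitz constant of $f$ are at most $L2^{-j}$.

  If a non-random sequence $(G_i)$ has increments in $[0,d+1]$ and $k$ is fixed, then telescoping shows that both $\E(G_j-G_{j-k})$ and $\E(G_{j+k}-G_j)$ equal
  \begin{equation} \label{eq:telescope}
    k\,\frac{G_{j_1}-G_{j_0}}{j_1-j_0}+o(1).
  \end{equation}

  \emph{Step 1: $\theta$ has the same entropy per scale as $\mu_v$.}
  By Lemma~\ref{lem:direction} and \eqref{eq:window},
  \begin{equation} \label{eq:minimal}
    H_{j_0}(\mu_v)=\alpha j_0+o(n)
    \qquad\text{and}\qquad
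    H_{j_0}^{j_1}(\mu_v)=\alpha(j_1-j_0)+o(n).
  \end{equation}
  Since $\E\theta=\mu_v$, concavity gives $\E H_{j_0}^{j_1}(\theta)\le H_{j_0}^{j_1}(\mu_v)$. In the other direction, \eqref{eq:lln}, \eqref{eq:scaling}, and \eqref{eq:window} give $\E H_{j_0}^{j_1}(\theta)\ge\alpha(j_1-j_0)-o(n)$. By \eqref{eq:telescope}, for each fixed $k$,
  \begin{equation} \label{eq:same-entropy}
    \E H_{j-k}^j(\mu_v)\to\alpha k
    \qquad\text{and}\qquad
    \E H_{j-k}^j(\theta)\to\alpha k.
  \end{equation}

  \emph{Step 2: $\theta$ is almost invariant under translation by $a$.}
  Fix $k$. For $I\in\DD_j$ contained in $J\in\DD_{j-k}$, put $\bar\theta(I)=\theta(J)\mu_v(I)/\mu_v(J)$, and define $\bar\theta'$ from $\theta'$ in the same way. Intervals with $\mu_v(I)=0$ carry no mass for any of these measures and are ignored. Since $\theta$ is independent of $(j,U)$ and has mean $\mu_v$,
  \begin{equation*}
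    \E\sum_{I\in\DD_j}\theta(I)\log\frac{\theta(I)}{\bar\theta(I)}
    =\E H_{j-k}^j(\mu_v)-\E H_{j-k}^j(\theta)\to0.
  \end{equation*}
  Pinsker's inequality \cite[Lemma~11.6.1]{CT} states that probability vectors $P,Q$ satisfy $\|P-Q\|_1^2\le2\ln2\sum_iP_i\log(P_i/Q_i)$. Hence $\E\sum_I|\theta(I)-\bar\theta(I)|\to0$, and the same holds for $\theta'$. Also $\sum_I|\bar\theta(I)-\bar\theta'(I)|=\sum_J|\theta(J)-\theta'(J)|$.

  The measures $\theta$ and $\theta'$ are the laws of $Y=\la v,\fii_{\iii\kkk}(\xi)\ra$ and $Y+f(\fii_\kkk(\xi))$, where the words are held fixed. So the triangle inequality and \eqref{eq:coupling} give
  \begin{equation*}
    \E\tv_j(\theta,\theta')\le\E\tv_{j-k}(\theta,\theta')+o(1)\le L2^{-k}+o(1).
  \end{equation*}
  As $k$ is arbitrary, $\E\tv_j(\theta,\theta')\to0$. Finally, $|f(\fii_\kkk(\xi))-a|\le L2^{-j}\lambda^{\lfloor\sqrt n\rfloor}$, and another use of \eqref{eq:coupling} yields
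  \begin{equation} \label{eq:almost-invariant}
    \E\tv_j(\theta,\theta+a)\to0.
  \end{equation}

  \emph{Step 3: $|a|$ is often comparable to $2^{-j}$.}
  Let $G_i$ be the entropy of $F(\iii)$ with respect to the standard dyadic cubes of side $2^{-i}$. By the separation in Lemma~\ref{lem:direction}, $G_{j_1}=hn$.

  To bound $G_{j_0}$, take $\xi$ independent of $\iii$, so that $Y_0=\la v,\fii_\iii(\xi)\ra$ has law $\mu_v$. Each coordinate of $F(\iii)$ is within $\|A_\iii\|$ of $Y_0$. An integer-valued random variable $Z$ has entropy at most $2+2\,\E\log(1+|Z|)$, because $\sum_{z\in\mathbb Z}(1+|z|)^{-2}<4$. Apply this to the difference between the dyadic indices of each coordinate and of $Y_0$. With \eqref{eq:minimal} and the Furstenberg--Kesten theorem, we get
  \begin{equation*}
    G_{j_0}\le H_{j_0}(\mu_v)+2(d+1)\,\E\log(2+2^{j_0}\|A_\iii\|)+O(1)=\alpha\chi n+o(n).
  \end{equation*}
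  Thus, by \eqref{eq:telescope}, for each fixed $m$,
  \begin{equation*}
    \E(G_{j+m}-G_j)\ge m\,\frac{h-\alpha\chi}{B-\chi}-o(1).
  \end{equation*}

  Let $\Omega_m$ be the event $\|F(\iii)-F(\jjj)\|_\infty>2^{-j-m}$. Given $j$ and the cube of side $2^{-j}$ containing $F(\iii)$, the words $\iii$ and $\jjj$ are independent. So revealing $\jjj$ does not change the conditional entropy $G_{j+m}-G_j$. Reveal also whether $\Omega_m$ occurs, at a cost of at most one bit. There then remain at most $2^{(d+1)m}$ possible cubes of side $2^{-j-m}$ on $\Omega_m$, and at most $3^{d+1}$ off it. Hence
  \begin{equation*}
    \E(G_{j+m}-G_j)\le1+(d+1)\log3+(d+1)m\,\Prob(\Omega_m).
  \end{equation*}
  Since $h>\alpha\chi$, we can fix $m$ so large that $\liminf_n\Prob(\Omega_m)>0$.

  On $\Omega_m$ we have $|f(x_q)|>2^{-j-m}$ for some $q$. For each $q$, fix a word $\kkk_q$ with $\fii_{\kkk_q}(X)\subset B(x_q,2^{-m-1}/L)$. If $\kkk$ begins with the appropriate $\kkk_q$, then $|a|\ge2^{-j-m-1}$. The word $\kkk$ is independent of $(j,\iii,\jjj)$, and always $|a|\le L2^{-j}$. So there are $K\in\N$ and $0<c<1$ such that, for all large $n$,
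  \begin{equation} \label{eq:size}
    \Prob(K^{-1}\le2^j|a|\le K)\ge c.
  \end{equation}

  \emph{Step 4: the contradiction.}
  Fix $\alpha<\beta<1$, put $\beta_k=\beta-2K^22^{-(1-\beta)k}$, and take $k$ so large that $\beta_k>\alpha$. By \eqref{eq:lln} and the uniform choice of $j$, we have $2^{j-k}|A_{\iii\kkk}^\top v|\ge1$ with probability $1-o(1)$. In that case \eqref{eq:window} gives $\frac1kH_{j-k}^j(\theta)\ge\alpha-\eps_k$. On the event in \eqref{eq:size}, Lemma~\ref{lem:invariance} gives
  \begin{equation*}
    \tfrac1kH_{j-k}^j(\theta)\ge\beta_k-2^k\tv_j(\theta,\theta+a).
  \end{equation*}
  Take expectations and let $n\to\infty$. By \eqref{eq:same-entropy} and \eqref{eq:almost-invariant},
  \begin{equation*}
    \alpha\ge c\beta_k+(1-c)(\alpha-\eps_k).
  \end{equation*}
  The constants $c$ and $K$ do not depend on $k$. Letting $k\to\infty$ gives $\alpha\ge\beta$, a contradiction.
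\end{proof}

\section{Subsystems} \label{sec:subsystems}

To apply Theorem~\ref{thm:measure} to an overlapping set, we need a separated subsystem of large Lyapunov dimension. Call a set of words \emph{separated} if the corresponding sets $\fii_\iii(X)$ are pairwise disjoint.

\begin{proposition} \label{prop:subsystem}
  Let $\A$ be proximal and strongly irreducible, and let $0<s<\udimm(X)$. Then there is a finite separated set $\JJ\subset\II^*$ such that $(A_\iii)_{\iii\in\JJ}$ is proximal and strongly irreducible, and the entropy and exponent of some fully supported Bernoulli measure on $\JJ^\N$ satisfy $h'/\chi'>s$.
\end{proposition}

A fixed family of words takes care of the algebraic conditions.

\begin{lemma} \label{lem:generators}
  If $\A$ is proximal and strongly irreducible, then there are a finite set $\FF\subset\II^*$ and a word $\ccc\notin\FF$ such that $\FF\cup\{\ccc\}$ is separated and $(A_\iii)_{\iii\in\FF}$ is proximal and strongly irreducible.
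\end{lemma}

\begin{proof}
  Choose a word $\aaa$ such that $A_\aaa$ has a simple dominant eigenvalue. The compact set $\fii_\aaa(X)$ has smaller diameter than $X$, so there is a word $\bbb$ with $\fii_\aaa(X)\cap\fii_\bbb(X)=\emptyset$. It follows that the words $\aaa,\bbb\aaa,\ldots,\bbb^{N+1}\aaa,\bbb^{N+2}$ form a separated set, and they still do after suffixes are appended. Put
  \begin{equation*}
    \FF=\{\aaa,\bbb\aaa\}\cup\{\bbb^{i+1}\aaa i:i\in\II\}
    \qquad\text{and}\qquad
    \ccc=\bbb^{N+2}.
  \end{equation*}
  The tuple $(A_\iii)_{\iii\in\FF}$ is proximal because it contains $A_\aaa$. The group it generates contains $A_\aaa$, hence $A_\bbb$, and hence every $A_i$. A finite union of subspaces preserved by the tuple is preserved by this group, so the tuple is strongly irreducible.
\end{proof}

We now add the words of a packing. A random suffix from $\FF$ makes each of them contract a given vector by roughly its norm.

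\begin{proof}[Proof of Proposition~\ref{prop:subsystem}]
  Put $M=\log\kappa/\log\lambda$, and choose $\eps>0$ and $s'$ with $(1+\eps M)s<s'<\udimm(X)$. Apply Theorem~\ref{thm:regularity} to $(A_\iii)_{\iii\in\FF}$ with equal weights, and fix $\ell$ with $C2^{-\gamma\ell}\le\eps$.

  For arbitrarily small $r>0$, the set $X$ contains at least $r^{-s'}$ points at mutual distances greater than $2r$. For each point, take an infinite word that codes it, and let $\iii$ be its shortest prefix with $\|A_\iii\|\le r$. These prefixes form a separated set $\PP$ with $\#\PP\ge r^{-s'}$. By minimality, each $\iii\in\PP$ satisfies $\lambda^{|\iii|-1}>r$ and
  \begin{equation*}
    \|A_\iii\|\ge\kappa r,\qquad \|A_\iii^{-1}\|^{-1}\ge\kappa^{|\iii|}\ge\kappa r^M.
  \end{equation*}
  The set
  \begin{equation*}
    \JJ=\FF\cup\{\ccc\iii\kkk:\iii\in\PP\text{ and }\kkk\in\FF^\ell\}
  \end{equation*}
  is separated. Its tuple of matrices is proximal and strongly irreducible, since $\FF\subset\JJ$. Define weights $p'_\jjj$ by spreading mass $\frac12$ evenly over $\FF$ and mass $\frac12$ evenly over $\JJ\setminus\FF$. Then $h'\ge\frac12s'\log(1/r)$.

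  Let $x$ be a unit vector and $\iii\in\PP$. Below, implicit constants are independent of $r$, $x$, and $\iii$. The singular value decomposition gives a unit vector $y$ with $|A_\iii z|\ge\|A_\iii\||\la y,z\ra|$ for all $z$. By the choice of $\ell$, all but a proportion at most $\eps$ of the words $\kkk\in\FF^\ell$ satisfy $|\la y,A_\kkk x\ra|\ge2^{-\ell}|A_\kkk x|$, and hence
  \begin{equation*}
    \log|A_{\ccc\iii\kkk}x|\ge\log r-O(1).
  \end{equation*}
  For the other $\kkk$, the left side is at least $M\log r-O(1)$. For $\jjj\in\FF$ we have $\log|A_\jjj x|\ge-O(1)$. Therefore
  \begin{equation*}
    \sum_{\jjj\in\JJ}p'_\jjj\log|A_\jjj x|\ge\tfrac12(1+\eps M)\log r-O(1)
  \end{equation*}
  for every unit vector $x$. Applying this to the independent factors of a random product, from right to left, gives $\chi'\le\frac12(1+\eps M)\log(1/r)+O(1)$. Thus $h'/\chi'>s$ once $r$ is small enough.
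\end{proof}

\section{Projections of self-affine sets} \label{sec:sets}

Both set theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
  We always have
  \begin{equation*}
    \dimh(\proj_V(X))\le\min\{1,\dimh(X)\}\le\min\{1,\udimm(X)\}.
  \end{equation*}
  So it suffices to show that $\dimh(\proj_V(X))\ge\min\{1,s\}$ whenever $0<s<\udimm(X)$. Take $\JJ$ and the Bernoulli measure from Proposition~\ref{prop:subsystem}. The self-affine set of $(\fii_\iii)_{\iii\in\JJ}$ lies in $X$ and has more than one point. Let $\eta>0$ be the least distance between two of the sets $\fii_\iii(X)$, $\iii\in\JJ$, and let $\kappa'=\min_{\iii\in\JJ}\|A_\iii^{-1}\|^{-1}$. Removing the common prefix of distinct $\iii,\jjj\in\JJ^n$ shows that $|\fii_\iii(0)-\fii_\jjj(0)|\ge\eta(\kappa')^n$. Hence the subsystem is exponentially separated. By Theorem~\ref{thm:measure}, $\proj_V(X)$ carries a measure of dimension $\min\{1,h'/\chi'\}\ge\min\{1,s\}$.
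\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
  By Theorem~\ref{thm:set}, we may assume that $\A$ is not proximal. Then the matrices $|\det A_\iii|^{-1/2}A_\iii$ are bounded, since an unbounded sequence of them, divided by their norms, would accumulate at a matrix of rank one. Their closure is a compact subsemigroup of $\GL(2,\R)$. It is therefore a compact group, and so it is conjugate to a group of orthogonal matrices, which is infinite by strong irreducibility.

  Thus $X$ is the image, under an invertible linear map, of a self-similar set $X'$ whose orthogonal parts generate an infinite group. For such a planar set, Farkas \cite[Theorem~1.6]{Far} proved that every image under a linear map of rank one has Hausdorff dimension $\min\{1,\dimh(X')\}$. Falconer \cite[Theorem~4]{Fal89} proved that $\dimh(X')=\udimm(X')$ for every self-similar set. Invertible linear maps preserve both dimensions, so \eqref{eq:set} follows.
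\end{proof}

\end{document}
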